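\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{joyal}{Joyal's theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\dA}{\mathbb{A}}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\nerve}{\mathrm{N}}
\newcommand{\horn}{\mathrm{H}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\icon}{icon}

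\title{Pasting by Retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Overview}

This note gives a short proof of the pasting theorem for categories enriched
over quasi-categories. A pasting diagram is a plane arrangement of $2$-cells
like the one on the left:
\begin{equation}\label{eq:example}
\begin{tikzpicture}[baseline=0.3cm,font=\small]
  \node (x) at (0,0) {$x$};
  \node (y) at (2,0) {$y$};
  \node (z) at (4,0) {$z$};
  \draw[->] (x) to[out=75,in=105] node[above] {$f$} (z);
  \draw[->] (x) to[bend left]  node[above] {$v_0$} (y);
  \draw[->] (x) to[bend right] node[below] {$v_1$} (y);
  \draw[->] (y) to[bend left]  node[above] {$w_0$} (z);
  \draw[->] (y) to[bend right] node[below] {$w_1$} (z);
  \node at (1,0) {$\Downarrow$};
  \node at (3,0) {$\Downarrow$};
  \node at (2,0.85) {$\Downarrow$};
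  \node (f)  at (5.6,0.4)  {$f$};
  \node (00) at (7.1,0.4)  {$v_0\cdot w_0$};
  \node (10) at (8.7,1.3)  {$v_1\cdot w_0$};
  \node (01) at (8.7,-0.5) {$v_0\cdot w_1$};
  \node (11) at (10.3,0.4) {$v_1\cdot w_1$};
  \path[->] (f) edge (00) (00) edge (10) (00) edge (01)
            (10) edge (11) (01) edge (11);
\end{tikzpicture}
\end{equation}
Its paths from $x$ to $z$ form the poset on the right, and each of the two
maximal chains is a recipe for composing the diagram. In a $2$-category both
recipes have the same outcome. Power \cite{Pow} proved this for all diagrams
whose shape is what we call a globular graph. Once the hom-categories are
replaced by quasi-categories, composing involves choices, and the question is
whether these form a contractible space. Columbus \cite[Theorem~D]{Col} showed
that they do.

\begin{thmC}
Let $\Lambda$ be a labeling of a globular graph $G$ in a category $\dA$
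enriched over quasi-categories. Then its space of compositions $C(\Lambda)$ is
a nonempty contractible Kan complex.
\end{thmC}

Here $C(\Lambda)$ is the space that Columbus defines. The nerves of the posets
of paths in $G$ are the mapping spaces of a simplicial category $\dC$, and
$C(\Lambda)$ is the space of extensions of $\Lambda$ to a simplicial functor
$\dC\to\dA$. Our proof has a global and a local part.

\subsection*{Global aspect}
A \emph{disc} is a pair of paths $p<q$ that meet only at their ends, and its
\emph{area} is the number of faces that it encloses. We filter $\dC$ by area:
$\dC^0\subseteq\dC^1\subseteq\dots\subseteq\dC$. For a poset $P$ with least
element $\bot$ and greatest element $\top$, put
\[
  \horn P=\nerve(P\smallsetminus\{\bot\})\cup\nerve(P\smallsetminus\{\top\})
  \subseteq\nerve P .
\]
For instance, $\horn[1]=\partial\Delta^1$ and $\horn[2]=\Lambda^2_1$. Each disc
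contributes a single cell to $\dC$, namely the nerve of the interval $[p,q]$,
attached along $\horn[p,q]$.

\begin{thmA}
Let $k\geq1$ and let $u\colon\dC^{k-1}\to\dA$ be any simplicial functor. To
extend $u$ to $\dC^k$ is the same as to choose, for each disc $(p,q)$ of area
$k$, say from $x$ to $y$, an extension of $u\colon\horn[p,q]\to\dA(ux,uy)$ to
$\nerve[p,q]$.
\end{thmA}

The case $k=1$ says that labelings are the same as simplicial functors on
$\dC^1$.

\subsection*{Local aspect}
A disc of area at least $2$ has an edge $e$ in its interior. A path across the
disc passes to the left of $e$, through $e$, or to the right of $e$. This gives
a monotone map $[p,q]\to[2]$, which makes $[p,q]$ a retract of
$[p,q]\times[2]$. The retraction reduces pasting to the composition of two
arrows in a quasi-category.

\begin{thmB}
If $(p,q)$ is a disc of area at least $2$, then $\horn[p,q]\to\nerve[p,q]$ is
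mid anodyne.
\end{thmB}

Section~\ref{sec:graphs} proves the required facts about plane graphs.
Sections~\ref{sec:global} and~\ref{sec:local} are independent of each other and
prove Theorems~A and~B, and Section~\ref{sec:pasting} deduces Theorem~C. The
only homotopical input is Joyal's theorem that mid (or inner) anodyne maps are
stable under pushout products with monomorphisms. We use no result of
\cite{Col}, and Power's pasting theorem comes out as a consequence.

\subsection*{Related work}
Columbus \cite{Col} also separates a global from a local problem. His local
problem is solved by induction on the graph, using three auxiliary subgraphs,
right cancellation for mid anodyne maps and a filtration by horns. The global
problem and the comparison of labelings with functors each take a further
chapter. Hackney, Ozornova, Riehl and Rovelli \cite{HORR1} independently proved
a pasting theorem, valid in any model of $(\infty,2)$-categories, by attaching
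one face at a time. They rely on a model structure for simplicial categories and
on their theorem about pushouts of Dwyer maps \cite{HORR2}, which Henry
\cite{Hen} has reproved by rewriting methods. In the proof below the graph never
changes, and one explicit retraction takes the place of the horn filtration and
of the Dwyer maps.

Campion \cite{Cam} and Chanavat \cite{Cha} prove much more general pasting
theorems for $(\infty,n)$-categories, working with presheaves on $\Theta$. The
plan of adjoining a composite cell only after all smaller ones occurs in
Campion's proof. There the step is carried out by means of an intermediate
replacement and Quillen's Theorem~A, which shows that a poset of decompositions
is contractible.

Several of our ingredients are known. The method of face potentials in
Section~\ref{sec:graphs} is that of Khuller, Naor and Klein \cite{KNK}. For the
resulting lattice of paths see \cite{MP} and \cite{HORR1}.
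Lemma~\ref{lem:free} appears in both \cite{Col} and \cite{HORR1}. The
retraction in Lemma~\ref{lem:retract} adapts to lattices the one with which
Joyal generates all inner horns from $\Lambda^2_1\to\Delta^2$; see
\cite[Proposition~2.3.2.1]{Lur}. Related mid anodyne inclusions of unions of
intervals are studied in \cite[Section~6]{LZ}. Our contribution is the
observation that such a retraction exists for every disc of area at least $2$,
and that together with the filtration by area it proves the pasting theorem.

\section{Globular Graphs and Their Paths}\label{sec:graphs}

We recall globular graphs and describe the order on their paths by sets of
faces. Graphs are finite and directed and may have parallel edges. Paths are
directed and are concatenated from left to right.

\subsection*{Globular graphs}

\begin{definition}
A \emph{globular graph} is a plane graph $G$ with at least one edge and with
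vertices $s$ and $t$ on its exterior face, subject to two conditions. Every
vertex lies on a directed walk from $s$ to $t$, and the clockwise boundary of
every face has the form $p\cdot q\op$ with nontrivial paths $p$ and $q$. For an
interior face $\phi$ we write $p=\dom\phi$ and $q=\cod\phi$.
\end{definition}

We fix a globular graph $G$ throughout. The first lemma is due to Power
\cite[Proposition~2.6]{Pow}; we include the usual argument, as found in
\cite{HORR1}.

\begin{lemma}\label{lem:acyclic}
The graph $G$ has no directed cycles.
\end{lemma}

\begin{proof}
Otherwise choose a simple directed cycle $z$ enclosing as few faces as possible.
It cannot be the boundary of a face, so some edge $e$ lies inside it. Neither
$s$ nor $t$ lies strictly inside $z$, so a walk from $s$ through $e$ to $t$
meets $z$ both before and after $e$. Take the part between the two meetings
nearest to $e$ and close it up along $z$. The result contains a simple directed
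cycle through $e$, and this encloses fewer faces than $z$.
\end{proof}

In particular, every path is part of a path from $s$ to $t$, or
\emph{$st$-path}.

\subsection*{The left side of a path}

Draw an extra edge $e_\infty$ from $t$ to $s$ through the exterior face, and
call the faces of the enlarged graph \emph{regions}. Let $\lambda e$ and
$\rho e$ be the regions to the left and to the right of an edge $e$. For an
integer-valued function $X$ on the regions put
\[
  \delta X(e)=X(\lambda e)-X(\rho e).
\]
These differences telescope around each vertex, so $\delta X$ is a circulation:
inflow equals outflow everywhere. Moreover, $X$ is determined by $\delta X$ and
the value $X(\lambda e_\infty)$, since one can get from any region to any other
by crossing edges.

We identify sets of regions with their indicator functions, and paths with the
indicator functions of their sets of edges. For an $st$-path $p$, let $L(p)$ be
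the set of regions on the left side of the simple closed curve
$p\cdot e_\infty$. It contains $\lambda e_\infty$, and by the Jordan curve
theorem
\begin{equation}\label{eq:jordan}
  \delta L(p)=p+e_\infty .
\end{equation}

\begin{lemma}\label{lem:left}
Let $p$, $q$ and $r$ be $st$-paths.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Each of $L(p)\cup L(q)$ and $L(p)\cap L(q)$ is of the form $L(m)$ for an
  $st$-path $m$.
\item If $L(p)\subseteq L(r)\subseteq L(q)$, then $r$ contains all vertices and
  edges common to $p$ and $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X$ be the union or the intersection. By \eqref{eq:jordan}, each of
$L(p)$ and $L(q)$ contains $\lambda e$ whenever it contains $\rho e$. Hence so
does $X$, which means that $\delta X\geq0$. A nonnegative integral circulation
is a sum of simple directed cycles. Every such cycle uses $e_\infty$, and
$\delta X(e_\infty)=1$. Thus $\delta X=m+e_\infty$ for a single $st$-path $m$,
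and $X=L(m)$.

(b) A common vertex or edge is incident with a region in $L(p)$ and with a
region outside $L(q)$. It therefore touches both sides of $r\cdot e_\infty$, so
it lies on this curve.
\end{proof}

\subsection*{The order on paths}

Let $p$ and $q$ be paths from $x$ to $y$. By Lemma~\ref{lem:acyclic} they visit
their common vertices in the same order. Cutting at all of these vertices
divides $(p,q)$ into pairs $(p^i,q^i)$ of nontrivial paths, which we call its
\emph{pieces}. For each piece, either $p^i=q^i$ is a common edge or
$p^i\cdot(q^i)\op$ is a simple closed curve.

\begin{definition}\label{def:order}
The pair $(p,q)$ is a \emph{disc} if $p\cdot q\op$ is a clockwise simple closed
curve. We write $p\leq q$ if every piece of $(p,q)$ is a common edge or a disc.
The \emph{area} of $(p,q)$ is then the sum, over all pieces, of the number of
faces enclosed.
\end{definition}

The area vanishes only if $p=q$. For paths $p,q$ from $x$ to $y$ and $p',q'$
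from $y$ to $z$, the pieces of $(p\cdot p',q\cdot q')$ are those of $(p,q)$
followed by those of $(p',q')$. Hence
\begin{equation}\label{eq:concat}
  p\cdot p'\leq q\cdot q'
  \quad\text{if and only if}\quad p\leq q\text{ and }p'\leq q',
\end{equation}
and areas add under concatenation.

\begin{lemma}\label{lem:order}
Two $st$-paths satisfy $p\leq q$ if and only if $L(p)\subseteq L(q)$. In this
case $L(q)\smallsetminus L(p)$ is the disjoint union of the sets of faces
enclosed by the pieces of $(p,q)$.
\end{lemma}

\begin{proof}
Let $D_i$ be the set of faces enclosed by the $i$th piece. It consists of
interior faces of $G$ and is empty only for a common edge. Put
$\varepsilon_i=-1$ if the piece is a counterclockwise curve and
$\varepsilon_i=1$ otherwise. Then $q^i-p^i=\varepsilon_i\,\delta D_i$, so
\[
  L(q)-L(p)=\sum_i\varepsilon_iD_i ,
\]
because both sides have the same image under $\delta$ and vanish at
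$\lambda e_\infty$. Exchanging $p^i$ and $q^i$ whenever $\varepsilon_i=-1$
produces $st$-paths $p'$ and $q'$ for which this formula reads
$L(q')-L(p')=\sum_iD_i$. The left-hand side is at most $1$, so the $D_i$ are
pairwise disjoint. Both claims now follow from the displayed formula.
\end{proof}

\begin{proposition}\label{prop:intervals}
The relation $\leq$ is a partial order. The $st$-paths form a lattice, and $L$
takes its joins and meets to unions and intersections. For paths $p\leq q$ from
$x$ to $y$ the following hold.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $g$ is a path from $s$ to $x$ and $h$ is a path from $y$ to $t$, then
  $r\mapsto g\cdot r\cdot h$ is an isomorphism of intervals
  $[p,q]\to[g\cdot p\cdot h,\,g\cdot q\cdot h]$.
\item Every $r\in[p,q]$ passes through all common vertices of $p$ and $q$.
\item If $[p',q']$ is a proper subinterval of $[p,q]$, then $(p',q')$ has
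  smaller area than $(p,q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $L$ is injective by \eqref{eq:jordan}, so the assertions about
$st$-paths follow from Lemmas~\ref{lem:order} and~\ref{lem:left}(a). By
\eqref{eq:concat}, the injection $r\mapsto g\cdot r\cdot h$ preserves and
reflects $\leq$, which is therefore a partial order on the paths from $x$ to
$y$. Lemma~\ref{lem:left}(b) gives both the surjectivity in (a) and part (b).
Finally, the area of $(p,q)$ is $|L(g\cdot q\cdot h)|-|L(g\cdot p\cdot h)|$ by
Lemma~\ref{lem:order}, and this implies (c).
\end{proof}

\begin{lemma}\label{lem:faces}
The map $\phi\mapsto(\dom\phi,\cod\phi)$ is a bijection from the interior faces
to the discs of area $1$. The interval $[\dom\phi,\cod\phi]$ has two elements.
\end{lemma}

\begin{proof}
Every edge $e$ of $G$ lies on an $st$-path, so $\lambda e\neq\rho e$ by
\eqref{eq:jordan}. Hence $\dom\phi$ and $\cod\phi$ have no common edge. From
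$\delta\{\phi\}=\cod\phi-\dom\phi$ we get
$L(g\cdot\cod\phi\cdot h)-L(g\cdot\dom\phi\cdot h)=\{\phi\}$, with $g$ and $h$
as above. By Lemma~\ref{lem:order}, the pair $(\dom\phi,\cod\phi)$ is thus a
single disc enclosing only $\phi$. Conversely, a disc $(p,q)$ enclosing only
$\phi$ is determined by $q-p=\delta\{\phi\}$. The last claim follows from
Proposition~\ref{prop:intervals}(c).
\end{proof}

\begin{remark}
In \cite{Col}, $p\leq q$ means that, up to common initial and final segments,
$p$ and $q$ are the domain and codomain of a \emph{glob}, that is, a globular
subgraph all of whose edges lie on its exterior face. This agrees with
Definition~\ref{def:order}. Indeed, the exterior of a glob lies to the left of
its domain, so no piece is counterclockwise. Conversely, let $p\leq q$ in our
sense. By Lemma~\ref{lem:order} and \eqref{eq:jordan}, no edge of $p$ or $q$
lies inside a piece, so $p\cup q$ is a glob with domain $p$ and codomain $q$.
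\end{remark}

\section{Globular Graphs and Simplicial Categories}\label{sec:global}

We now define $\dC$ and its filtration, prove Theorem~A and apply it to
labelings. For a simplicial category $\dA$, let $\dA_n$ be the category with the
same objects whose morphisms are the $n$-simplices of the mapping spaces. A
simplicial functor is then a family of ordinary functors, one for each $n$, that
agree on objects and commute with the simplicial operators.

\subsection*{The filtration by area}

\begin{definition}
The objects of the simplicial category $\dC$ are the vertices of $G$. The
mapping space $\dC(x,y)$ is the nerve of the poset of paths from $x$ to $y$, and
composition is concatenation. The \emph{area} of a simplex
$(p_0\leq\dots\leq p_n)$ is that of $(p_0,p_n)$. The simplex is \emph{atomic} if
$p_0=p_n$ is an edge or $(p_0,p_n)$ is a disc.
\end{definition}

\begin{lemma}\label{lem:free}
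The category $\dC_n$ is free on the atomic $n$-simplices.
\end{lemma}

\begin{proof}
Let $(p_0\leq\dots\leq p_n)$ be a morphism other than an identity. By
\eqref{eq:concat}, its factorisations into non-identities correspond to the sets
of inner vertices common to all the $p_i$. By
Proposition~\ref{prop:intervals}(b), a vertex is common to all the $p_i$ as soon
as it is common to $p_0$ and $p_n$. The factors are all atomic if and only if we
cut at every such vertex.
\end{proof}

Let $\dC^k$ be the subcategory of $\dC$ generated by the simplices of area at
most $k$. Simplicial operators respect composition and do not increase area, so
$\dC^k$ is a simplicial subcategory. Since areas add, Lemma~\ref{lem:free} shows
that $\dC^k_n$ is free on the atomic $n$-simplices of area at most $k$. Thus
$\dC^0$ is the free category on $G$ in each degree, and $\dC^k=\dC$ for
large~$k$.

\begin{remark}
By Lemma~\ref{lem:faces}, a simplex lies in $\dC^1$ exactly when the union of
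its paths consists of edges and boundaries of interior faces, placed end to end.
In the notation of \cite{Col}, we therefore have $\dC^1=\dC[\Sigma_{\min}^c]$
and $\dC=\dC[\Pi_{\max}]$.
\end{remark}

\begin{thmA}
Let $k\geq1$ and let $u\colon\dC^{k-1}\to\dA$ be any simplicial functor. To
extend $u$ to $\dC^k$ is the same as to choose, for each disc $(p,q)$ of area
$k$, say from $x$ to $y$, an extension of $u\colon\horn[p,q]\to\dA(ux,uy)$ to
$\nerve[p,q]$.
\end{thmA}

\begin{proof}
Proposition~\ref{prop:intervals}(c) gives $\nerve[p,q]\subseteq\dC^k(x,y)$ and
$\horn[p,q]\subseteq\dC^{k-1}(x,y)$. Hence an extension of $u$ to $\dC^k$
restricts to a family of extensions as in the statement.

Conversely, let such a family be given. The $n$-simplices of $\nerve[p,q]$
outside $\horn[p,q]$ are the chains with $p_0=p$ and $p_n=q$. As the disc
varies, these run exactly once through the free generators of $\dC^k_n$ that do
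not lie in $\dC^{k-1}_n$. So there is a unique functor $\dC^k_n\to\dA_n$ that
agrees with $u$ and with the given maps. Compatibility with simplicial operators
can be checked on generators. It holds because every generator lies in
$\dC^{k-1}$ or in one of the $\nerve[p,q]$, and on these the functors are given
by simplicial maps.
\end{proof}

\subsection*{Labelings}

\begin{definition}
A \emph{labeling} $\Lambda$ of $G$ in a simplicial category $\dA$ assigns an
object $\Lambda x$ to each vertex $x$, a $0$-simplex $\Lambda e$ of
$\dA(\Lambda x,\Lambda y)$ to each edge $e$ from $x$ to $y$, and to each
interior face $\phi$ a $1$-simplex $\Lambda\phi$ from the composite of the
labels along $\dom\phi$ to the composite of the labels along $\cod\phi$.
\end{definition}

\begin{corollary}\label{cor:labeling}
For every labeling $\Lambda$ there is a unique simplicial functor
$u_\Lambda\colon\dC^1\to\dA$ that agrees with $\Lambda$ on vertices and edges
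and sends $(\dom\phi\leq\cod\phi)$ to $\Lambda\phi$.
\end{corollary}

\begin{proof}
The labels of the vertices and edges amount to a simplicial functor on $\dC^0$.
Apply Theorem~A with $k=1$. By Lemma~\ref{lem:faces}, it asks for one extension
along $\partial\Delta^1\to\Delta^1$ for each interior face $\phi$, and this is
the datum $\Lambda\phi$.
\end{proof}

\section{Local Lifting Properties of Discs}\label{sec:local}

This section proves Theorem~B. The \emph{mid anodyne} maps are generated by the
inner horn inclusions under pushouts, transfinite composition and retracts, and
maps into a quasi-category extend along them. We use the following standard
result \cite[Corollary~2.3.2.4]{Lur}.

\begin{joyal}
Let $X\subseteq X'$ and $Y\subseteq Y'$ be inclusions of simplicial sets, one of
which is mid anodyne. Then $(X\times Y')\cup(X'\times Y)\to X'\times Y'$ is mid
anodyne.
\end{joyal}

\begin{lemma}\label{lem:retract}
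Let $P$ be a bounded lattice with elements $\bot<a\leq b<\top$ such that every
$r\in P$ satisfies $r\leq b$ or $r\geq a$. Then $\horn P\to\nerve P$ is mid
anodyne.
\end{lemma}

\begin{proof}
Define $\iota\colon P\to P\times[2]$ and $\pi\colon P\times[2]\to P$ by
\[
  \iota(r)=\begin{cases}
    (r,0)&\text{if }r\leq b\text{ and }r\ngeq a,\\
    (r,1)&\text{if }r\leq b\text{ and }r\geq a,\\
    (r,2)&\text{if }r\nleq b\text{ and }r\geq a,
  \end{cases}
  \qquad
  \pi(r,i)=\begin{cases}
    r\wedge b&\text{if }i=0,\\
    (r\wedge b)\vee a&\text{if }i=1,\\
    r\vee a&\text{if }i=2.
  \end{cases}
\]
Both maps are monotone, and $\pi\iota$ is the identity.

Suppose that $\pi(r,i)=\top$. Since $a\leq b$, we have $\pi(r,i)\leq b$ whenever
$i\leq1$ or $r\leq b$. Hence $i=2$ and $r\geq a$, so that $r=r\vee a=\top$.
Similarly, $\pi(r,i)\geq a$ whenever $i\geq1$ or $r\geq a$, so $\pi(r,i)=\bot$
forces $(r,i)=(\bot,0)$.

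Now put $K=(\horn P\times\Delta^2)\cup(\nerve P\times\Lambda^2_1)$. A simplex of
$K$ is a chain in $P\times[2]$ that omits $(\bot,0)$ or $(\top,2)$. Its image
under $\pi$ thus omits $\bot$ or $\top$, and so lies in $\horn P$. As $\iota$
maps $\horn P$ into $\horn P\times\Delta^2$, we have a retract diagram
\[
\begin{tikzcd}
  \horn P \ar[r] \ar[d] & K \ar[r] \ar[d] & \horn P \ar[d] \\
  \nerve P \ar[r,"\iota"] & \nerve P\times\Delta^2 \ar[r,"\pi"] & \nerve P .
\end{tikzcd}
\]
The middle vertical map is mid anodyne by Joyal's theorem.
\end{proof}

\begin{thmB}
If $(p,q)$ is a disc of area at least $2$, then $\horn[p,q]\to\nerve[p,q]$ is
mid anodyne.
\end{thmB}

\begin{proof}
Use Proposition~\ref{prop:intervals}(a) to regard $[p,q]$ as an interval in the
lattice of $st$-paths. The interior of the disc is connected and contains at
least two faces, so some edge $e$ lies inside it. By Lemma~\ref{lem:order}, both
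$\lambda e$ and $\rho e$ belong to $L(q)\smallsetminus L(p)$. Since $L$
preserves meets and joins, there exist
\[
  a=\min\{r\in[p,q]\mid\lambda e\in L(r)\}
  \quad\text{and}\quad
  b=\max\{r\in[p,q]\mid\rho e\notin L(r)\},
\]
and $a\neq p$ and $b\neq q$. By \eqref{eq:jordan}, $\rho e\in L(r)$ implies
$\lambda e\in L(r)$. Thus every $r\in[p,q]$ satisfies $r\leq b$ or $r\geq a$.

Finally, choose an $st$-path $m$ through $e$. Then $L(m)$ contains $\lambda e$
but not $\rho e$, and the same is true of $L(m')$ for
$m'=(m\vee p)\wedge q\in[p,q]$. Hence $a\leq m'\leq b$, and
Lemma~\ref{lem:retract} applies.
\end{proof}

\begin{example}
For the disc $(f,v_1\cdot w_1)$ in \eqref{eq:example} and the edge $e=v_0$, we
find $a=v_0\cdot w_0$ and $b=v_0\cdot w_1$. The second component of $\iota$ is
$0$ on $f$, is $1$ on the two paths through $v_0$, and is $2$ on the two paths
through $v_1$.
\end{example}

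\section{The Pasting Theorem}\label{sec:pasting}

It remains to combine Theorems~A and~B. Let $\dA^{\Delta^n}$ be the simplicial
category with the objects of $\dA$ and mapping spaces $\dA(A,B)^{\Delta^n}$. As
in \cite{RV} and \cite{Col}, $\icon(\dB,\dA)$ denotes the simplicial set whose
$n$-simplices are the simplicial functors $\dB\to\dA^{\Delta^n}$.

\begin{proposition}\label{prop:trivial}
If $\dA$ is enriched over quasi-categories, then the restriction map
$\icon(\dC,\dA)\to\icon(\dC^1,\dA)$ is a trivial Kan fibration.
\end{proposition}

\begin{proof}
Let $k\geq2$. Theorem~A, applied to each $\dA^{\Delta^n}$, says that the square
of restriction maps
\[
\begin{tikzcd}
  \icon(\dC^k,\dA) \ar[r] \ar[d] &
  \displaystyle\prod_{(p,q)}\coprod_{A,B}\dA(A,B)^{\nerve[p,q]} \ar[d] \\
  \icon(\dC^{k-1},\dA) \ar[r] &
  \displaystyle\prod_{(p,q)}\coprod_{A,B}\dA(A,B)^{\horn[p,q]}
\end{tikzcd}
\]
is a pullback. Here $(p,q)$ runs over the discs of area $k$, and $A,B$ run over
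the objects of $\dA$. Each map $\dA(A,B)^{\nerve[p,q]}\to\dA(A,B)^{\horn[p,q]}$
is a trivial Kan fibration. Indeed, a lifting problem against
$\partial\Delta^n\to\Delta^n$ asks us to extend a map into the quasi-category
$\dA(A,B)$ along
\[
  (\horn[p,q]\times\Delta^n)\cup(\nerve[p,q]\times\partial\Delta^n)
  \to\nerve[p,q]\times\Delta^n,
\]
which is mid anodyne by Theorem~B and Joyal's theorem. Trivial Kan fibrations
are stable under coproducts, products and pullbacks, so the left vertical map is
one. The map in the statement is a finite composite of such maps.
\end{proof}

\begin{definition}[Columbus]
The \emph{space of compositions} $C(\Lambda)$ of a labeling $\Lambda$ is the
fibre of $\icon(\dC,\dA)\to\icon(\dC^1,\dA)$ over the vertex $u_\Lambda$ of
Corollary~\ref{cor:labeling}.
\end{definition}

\begin{thmC}
Let $\Lambda$ be a labeling of a globular graph $G$ in a category $\dA$
enriched over quasi-categories. Then its space of compositions $C(\Lambda)$ is
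a nonempty contractible Kan complex.
\end{thmC}

\begin{proof}
The map $C(\Lambda)\to\Delta^0$ is a pullback of the map in
Proposition~\ref{prop:trivial}, and hence a trivial Kan fibration.
\end{proof}

\begin{remark}
Power's theorem follows as well. Suppose that $\dA$ arises from a $2$-category
by taking the nerves of its hom-categories. Maps into the nerve of a category
extend uniquely along inner horn inclusions, hence along all mid anodyne maps.
By Theorems~A and~B, a labeling therefore extends to exactly one simplicial
functor $u\colon\dC\to\dA$. A recipe for composing the diagram is a chain of
$st$-paths from the least to the greatest that crosses one face at each step.
Whichever chain is chosen, the resulting $2$-cell is $u(\bot\leq\top)$.
\end{remark}

\end{document}
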